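\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\lep}{\stackrel{.}{\le}}
\newcommand{\gep}{\stackrel{.}{\ge}}
\newcommand{\Pe}{\overline{P}_{e,1}(n)}

\begin{document}
\title{A Short Proof of the Etkin--Merhav--Ordentlich Error Exponent for the Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random coding error exponent of Etkin, Merhav and Ordentlich, for optimum decoding over the two-user discrete memoryless interference channel (IFC), is derived by an elementary argument. Earlier derivations work with the likelihood of a message, which is a sum over the interfering codebook, and control it by type class enumerators. We analyze instead a decoder that maximizes a clipped empirical information. One union bound gives its exponent. Evaluating the Etkin--Merhav--Ordentlich expression at a single pair of equal distributions then shows that this exponent is at least as large as theirs, for all rates, compositions and auxiliary parameters. A separate counting argument, not needed for the proof, shows that the decoder attains the exact exponent of the ensemble.
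\end{abstract}

\section{Introduction}
In the two-user interference channel (IFC), two transmitters share a medium, and each of two receivers wants the message of only one of them. The unwanted signal is drawn from a codebook, so it cannot be regarded as memoryless noise, yet the receiver is under no obligation to decode it.

Most of the literature on this model concerns achievable rates, with the Han--Kobayashi region \cite{HK} as the standard reference. Error exponents under maximum likelihood (ML) decoding were first studied by Etkin, Merhav and Ordentlich \cite{EMO}, who gave a single-letter lower bound for random constant composition codes. Their proof starts from Gallager's bound and estimates joint fractional moments of two dependent type class enumerators. This takes doubly exponential concentration bounds, six subcases, and a long consolidation of the subcases into one formula.

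Later analyses also rest on enumerators. Huleihel and Merhav \cite{HM} combine them with refined union bounds to get another lower bound. They argue that it is at least as large as that of \cite{EMO} from the tightness of their steps, without comparing the two formulas analytically. Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG} carry out a related analysis for successive decoding on the multiple access channel. The elementary decoders studied by Chang \cite{Chang} identify the rates at which the exponent is positive, but are not shown to reach the exponent of \cite{EMO}.

Our purpose is to prove the main theorem of \cite{EMO}, in full, from type counting and the union bound alone. No enumerator, moment estimate or concentration inequality appears. Since ML decoding is optimal, we are free to analyze any other decoder. We choose a metric for which a wrong message reaches the score $t$ with probability at most about $e^{-nt}$, whichever interfering codeword it is paired with. The bound of \cite{EMO} is a minimum over pairs of distributions, so to compare it with the resulting exponent we need only exhibit one pair.

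The metric builds on known ones. It combines the maximum mutual information metric \cite{CK} with the multiple access metric of Liu and Hughes \cite{LH}. The closest precedent is the universal decoder of Averbuch and Merhav \cite{AM} for the asymmetric broadcast channel. It maximizes $\hat I(U;Z)+|\hat I(X;Z|U)-R_y|^+$ over cloud centers and satellites, where $R_y$ is the satellite rate, and attains the exact exponent of that ensemble. We borrow this rate penalty from them. In the IFC, unlike the broadcast setting, a wrong message can be paired with the \emph{transmitted} interfering codeword, and we add a cap to the metric that disposes of this event in one line. Bounding a wrong message both with and without reference to the interfering codeword is also the idea behind the nonunique decoding analysis of Bandemer, El Gamal and Kim \cite{BEK}.

Section~\ref{sec:not} fixes the model, and Section~\ref{sec:back} recalls the standard tools. Section~\ref{sec:main} states the theorem and introduces the decoder. Appendix~\ref{app:proof} contains the whole proof. Appendix~\ref{app:conv} adds a matching converse for the ensemble.

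\section{Notation, Definitions, and Channel Model}
\label{sec:not}
Logarithms are natural, $\overline a=1-a$, and $|a|^+=\max\{a,0\}$. Sequences of length $n$ are written in boldface, and in capitals when random. Information measures under a distribution $P$ carry the subscript $P$. A hat means that a quantity is evaluated at the joint type of the sequences shown, as in $\hat I(\bx;\by)$. The symbols $\lep$, $\gep$ and $\doteq$ denote relations that hold up to a factor polynomial in $n$, where the polynomial depends only on the alphabet sizes.

The IFC is memoryless and has finite alphabets. We treat receiver 1 throughout, and write $Y$ for its output and $q(y|x_1,x_2)$ for its transition law. Receiver 2 is handled by exchanging the users.

Fix rates $R_1,R_2\ge0$, input distributions $Q_1,Q_2$, and any types $Q_{k,n}$ of denominator $n$ with $Q_{k,n}\to Q_k$. User $k$ has $M_k=\lceil e^{nR_k}\rceil$ equiprobable messages, and the two messages are independent. All codewords $\bX_{k,1},\dots,\bX_{k,M_k}$, $k=1,2$, are drawn independently, those of user $k$ uniformly from the type class of $Q_{k,n}$. The receiver knows both codebooks. The ML decoder selects the message $i$ that maximizes $\sum_j q^n(\by|\bx_{1,i},\bx_{2,j})$, and this minimizes the error probability for every pair of codebooks. The ensemble average of its error probability is denoted by $\Pe$.

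Let $\calS$ be the set of distributions of $(X_1,X_2,Y)$ with input marginals $Q_1$ and $Q_2$. For any distribution $P$ of $(X_1,X_2,Y)$, define
\begin{align}
J(P)&=I_P(X_1;Y)+I_P(X_2;X_1,Y)\nonumber\\
&=I_P(X_2;Y)+I_P(X_1;X_2,Y),\label{eq:J}\\
\Delta(P)&=J(P)-H_P(Y)-\bE_P\log q\nonumber\\
&=I_P(X_2;X_1,Y)-H_P(Y|X_1)-\bE_P\log q,\label{eq:Delta}
\end{align}
where $\bE_P\log q$ abbreviates $\bE_P\log q(Y|X_1,X_2)$. Equivalently, $\Delta(P)=D(P\|P_{X_1}\times P_{X_2}\times q)$. This function is lower semicontinuous, and it is finite exactly when $P$ vanishes wherever $q$ does.

\section{Background}
\label{sec:back}
We use two facts from the method of types \cite[Ch.~2]{CK}. First, there are only polynomially many joint types. Second, if $P$ is a joint type of $(U,V)$ and $\bv$ has type $P_V$, then the number of $\bu$ for which $(\bu,\bv)$ has type $P$ is $\doteq e^{nH_P(U|V)}$. With $V$ trivial, this gives the size of a type class. Hence, for $\bU$ uniform on the type class of $P_U$,
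\begin{equation}
\Pr\{(\bU,\bv)\text{ has type }P\}\doteq e^{-nI_P(U;V)}.\label{eq:types}
\end{equation}
If the marginals of $P$ do not match the types of $\bU$ and $\bv$, the probability is zero.

For motivation only, recall the two benchmark decoders of \cite{EMO}. Each attains an exponent of the form
\begin{equation}
\min_{P\in\calS}\big\{\Delta(P)+|m(P)-R_1|^+\big\}.\label{eq:form}
\end{equation}
Maximizing $\hat I(\bx_{1,i};\by)$ gives $m(P)=I_P(X_1;Y)$. Maximizing $\hat J(\bx_{1,i},\bx_{2,j},\by)$, as in \cite{LH}, gives $m(P)=\min\{I_P(X_1;X_2,Y),\,J(P)-R_2\}$. The benchmark $E_{B,1}$ is the larger of the two exponents. Our decoder will attain the larger of the two values of $m(P)$ separately for each $P$.

\section{Main Result}
\label{sec:main}
We first write out the exponent of \cite{EMO}. For $\rho,\lambda\in[0,1]$ and $P,P'\in\calS$, put
\begin{align*}
u&=I_P(X_2;X_1,Y)-R_2,\\
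u'&=I_{P'}(X_2;X_1,Y)-R_2,\\
g&=-\overline{\rho\lambda}\,\bE_P\log q-\rho\lambda\,\bE_{P'}\log q,\\
f_1&=g-H_P(Y|X_1)+\rho I_{P'}(X_1;Y)+\max\{u,\overline{\rho\lambda}\,u\}\\
&\quad+\max\big\{\overline\rho\,(I_{P'}(X_2;Y)-R_2)+\rho u',\ \rho u',\ \rho\lambda u'\big\},\\
f_2&=g-H_P(Y|X_1)+\rho I_{P'}(X_1;X_2,Y)+u.
\end{align*}
Let $\calS_1$ consist of the pairs $(P,P')\in\calS^2$ with $P_Y=P'_Y$. Let $\calS_2$ consist of those with $P_{X_2Y}=P'_{X_2Y}$ and $R_2\le I_P(X_2;Y)$. With $\min\emptyset=\infty$, set
\begin{equation}
E_{R,1}=R_2-\rho R_1+\min\Big\{\min_{\calS_1}f_1,\ \min_{\calS_2}f_2\Big\}.\label{eq:ER}
\end{equation}

\begin{theorem}[Etkin, Merhav and Ordentlich]
\label{thm:1}
For every discrete memoryless two-user IFC, all $R_1,R_2,Q_1,Q_2$, and all $(\rho,\lambda)\in[0,1]^2$,
\[
\liminf_{n\to\infty}-\frac1n\log\Pe\ge E_{R,1}.
\]
\end{theorem}

\begin{remark}
The same ensemble serves both receivers. By Markov's inequality, a user's error probability exceeds three times its ensemble average with probability at most $1/3$. Some deterministic sequence of codebook pairs therefore attains $E_{R,1}$ and its counterpart $E_{R,2}$ simultaneously.
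\end{remark}

\medskip
\noindent{\it Proof Outline.}
Clip $J(P)-R_2$ to the interval between $I_P(X_1;Y)$ and $I_P(X_1;X_2,Y)$, obtaining
\begin{multline}
\mu(P)=\min\Big\{I_P(X_1;X_2,Y),\\
\max\{I_P(X_1;Y),\,J(P)-R_2\}\Big\}.\label{eq:mu}
\end{multline}
The decoder finds a pair $(i,j)$ that maximizes $\hat\mu(\bx_{1,i},\bx_{2,j},\by)$, breaking ties arbitrarily, and outputs $i$. Define
\begin{equation}
E_{U,1}=\min_{P\in\calS}\big\{\Delta(P)+|\mu(P)-R_1|^+\big\}.\label{eq:EU}
\end{equation}
The minimum is attained, by lower semicontinuity, and it is finite, as $P=Q_1\times Q_2\times q$ shows. We prove
\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\Pe\ \ge\ E_{U,1}\ \ge\ E_{R,1}.\label{eq:chain}
\end{equation}
The first inequality is a union bound. The second comes from setting $P'=P$ in (\ref{eq:ER}), which makes $\lambda$ cancel.

\begin{remark}
The function $\mu$ is the pointwise maximum of the two functions $m$ in (\ref{eq:form}). Hence $E_{U,1}\ge E_{B,1}$ at all rates.
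\end{remark}

\begin{remark}
\label{rem:exact}
Nothing is lost by leaving the ML decoder. Appendix~\ref{app:conv} shows that, for $R_1>0$,
\[
\lim_{n\to\infty}-\frac1n\log\Pe=E_{U,1}.
\]
The results stated in \cite{EMO} and \cite{HM} are lower bounds on this exponent. Theorem~\ref{thm:1} does not depend on this remark.
\end{remark}

\appendices
\section{Proof of Theorem \ref{thm:1}}
\label{app:proof}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setcounter{equation}{0}

Let $\bX_1,\bX_2$ be independent random codewords of the two users, and let $\bx_2,\by$ be fixed. Applying (\ref{eq:types}) to $\bX_1$ and then to $\bX_2$ shows that $(\bX_1,\bX_2,\by)$ has a given type $P$ with probability $\lep e^{-nJ(P)}$. Summing (\ref{eq:types}) and this last bound over types gives, for every $t$,
\begin{align}
\Pr\{\hat I(\bX_1;\bx_2,\by)\ge t\}&\lep e^{-nt},\label{eq:t1}\\
\Pr\{\hat J(\bX_1,\bX_2,\by)\ge t\}&\lep e^{-nt}.\label{eq:t2}
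\end{align}
There are $\lep e^{nH_P(Y)}$ sequences $\by$ of type $P_Y$, and a triple of type $P$ has likelihood $e^{n\bE_P\log q}$. So if $\bY$ is the channel output for the inputs $\bX_1,\bX_2$, then by (\ref{eq:Delta}),
\begin{equation}
\Pr\{(\bX_1,\bX_2,\bY)\text{ has type }P\}\lep e^{-n\Delta(P)}.\label{eq:t3}
\end{equation}

\medskip
\noindent{\bf 1. The first inequality in (\ref{eq:chain}).}
By optimality of ML decoding, it suffices to bound the error probability of the decoder based on $\mu$. The argument is the same for every message pair, so suppose that $(1,1)$ is sent. Condition on the transmitted codewords and the output, $(\bx_{1,1},\bx_{2,1},\by)$. Let $P$ be their joint type and let $t=\mu(P)$. The remaining codewords are still independent and uniform on their type classes.

An error requires $\hat\mu(\bX_{1,i},\bX_{2,j},\by)\ge t$ for some $i\ne1$ and some $j$. We claim that then
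\begin{align}
&\hat I(\bX_{1,i};\bx_{2,1},\by)\ge t,\quad\text{or}\label{eq:e1}\\
&j\ne1\ \text{ and }\ \hat J(\bX_{1,i},\bX_{2,j},\by)\ge t+R_2.\label{eq:e2}
\end{align}
If $j=1$, the first entry of the minimum in (\ref{eq:mu}) gives (\ref{eq:e1}). If $j\ne1$, the second entry gives either (\ref{eq:e2}) or $\hat I(\bX_{1,i};\by)\ge t$, and the latter implies (\ref{eq:e1}).

Since $M_k-1\le e^{nR_k}$, the union bound, (\ref{eq:t1}) and (\ref{eq:t2}) show that the conditional error probability is
\[
\lep e^{nR_1}\big(e^{-nt}+e^{nR_2}e^{-n(t+R_2)}\big)=2e^{-n(t-R_1)}.
\]
It is also at most $1$. Averaging over $P$ with (\ref{eq:t3}) yields
\[
\Pe\lep\max_P\,\exp\big\{-n\big[\Delta(P)+|\mu(P)-R_1|^+\big]\big\},
\]
where $P$ ranges over joint types with input marginals $Q_{1,n},Q_{2,n}$. Every limit point of the maximizing types lies in $\calS$, and the bracket is lower semicontinuous on the compact simplex. The first inequality follows.

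\medskip
\noindent{\bf 2. The second inequality in (\ref{eq:chain}).}
Let $P$ attain the minimum in (\ref{eq:EU}), so that $\bE_P\log q$ is finite, and take $P'=P$. Then $u'=u$ and $g=-\bE_P\log q$, and (\ref{eq:Delta}) reads
\begin{equation}
R_2+g-H_P(Y|X_1)+u=\Delta(P).\label{eq:diag}
\end{equation}

\smallskip
\noindent{\it The case $R_2\le I_P(X_2;Y)$.}
Here $(P,P)\in\calS_2$. By (\ref{eq:J}), $J(P)-R_2\ge I_P(X_1;X_2,Y)$, so $\mu(P)=I_P(X_1;X_2,Y)$. Thus (\ref{eq:diag}) gives
\[
R_2+f_2=\Delta(P)+\rho\mu(P).
\]

\noindent{\it The case $R_2>I_P(X_2;Y)$.}
We use $(P,P)\in\calS_1$. By (\ref{eq:J}), $J(P)-R_2<I_P(X_1;X_2,Y)$, so the cap in (\ref{eq:mu}) is inactive and $\mu(P)=I_P(X_1;Y)+|u|^+$. In the last maximum of $f_1$, the first entry is at most the second and can be dropped. The two maxima in $f_1$ therefore add up to
\[
\max\{u,\overline{\rho\lambda}\,u\}+\max\{\rho u,\rho\lambda u\}=u+\rho|u|^+,
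\]
because the first entries are the larger ones when $u\ge0$, and the second entries when $u<0$. Thus (\ref{eq:diag}) gives
\[
R_2+f_1=\Delta(P)+\rho\mu(P).
\]

In both cases, since $0\le\rho\le1$,
\begin{align*}
E_{R,1}&\le\Delta(P)+\rho(\mu(P)-R_1)\\
&\le\Delta(P)+|\mu(P)-R_1|^+=E_{U,1}.
\end{align*}
This proves (\ref{eq:chain}), and with it Theorem~\ref{thm:1}.\hfill$\blacksquare$

\section{An Upper Bound to the Ensemble Exponent}
\label{app:conv}
\setcounter{equation}{0}

We prove the claim of Remark~\ref{rem:exact}. Let $R_1>0$, so that $M_1\ge2$. Fix a joint type $P$ with input marginals $Q_{1,n},Q_{2,n}$ and $\Delta(P)<\infty$. We first show that
\begin{equation}
\Pe\gep\exp\big\{-n\big[\Delta(P)+|\mu(P)-R_1|^+\big]\big\}.\label{eq:conv}
\end{equation}

For an integer $1\le K\le M_2$, form $\lfloor M_2/K\rfloor\ge M_2/(2K)$ disjoint blocks of $K$ messages of user 2. Fix a block and a sequence $\by$ of type $P_Y$. Let $N$ count the messages $i$ for which $(\bX_{1,i},\bX_{2,j},\by)$ has type $P$ for some $j$ in the block. The decoder outputs only one $i$, so on receiving $\by$ it errs for at least $|N-1|^+$ such pairs $(i,j)$. Each pair occurs together with $\by$ with probability $e^{n\bE_P\log q}/(M_1M_2)$.

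Given the codewords of the block, $N$ is binomial with $M_1$ trials and a success probability $p$ that depends on those codewords. The conditional mean of $|N-1|^+$ is the convex function
\[
h(p)=M_1p-1+(1-p)^{M_1}=p\sum_{k=0}^{M_1-1}\big[1-(1-p)^k\big].
\]
For $k\le M_1$ we have
\[
1-(1-p)^k\ge\tfrac12\min\{1,kp\}\ge\tfrac{k}{2M_1}\min\{1,M_1p\},
\]
and therefore
\begin{equation}
h(p)\ge\tfrac18M_1p\,\min\{1,M_1p\}.\label{eq:h}
\end{equation}
By symmetry, $\bE h(p)$ is the same for all blocks and all $\by$ of type $P_Y$. Summing over both and using (\ref{eq:Delta}),
\begin{equation}
\Pe\gep\frac{e^{n[J(P)-\Delta(P)]}}{KM_1}\,\bE h(p).\label{eq:block}
\end{equation}
We make one choice of $K$ for each entry of the minimum in (\ref{eq:mu}).

\smallskip
\noindent{\it The first entry.}
Write $d=I_P(X_1;X_2,Y)$ and take $K=1$. By (\ref{eq:types}), with probability $\doteq e^{-nI_P(X_2;Y)}$ the codeword of the block has joint type $P_{X_2Y}$ with $\by$, and then $p\doteq e^{-nd}$. By (\ref{eq:J}) and (\ref{eq:h}),
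\[
\bE h(p)\gep M_1e^{-nJ(P)}e^{-n|d-R_1|^+}.
\]

\noindent{\it The second entry.}
Write $b=I_P(X_2;X_1,Y)$, so that this entry equals $\psi=J(P)-\min\{R_2,b\}$. Take $K=\lceil e^{n\min\{R_2,b\}}\rceil$. Given a codeword of user 1 that has joint type $P_{X_1Y}$ with $\by$, the $K$ codewords of the block complete it to type $P$ independently, each with probability $\doteq e^{-nb}$. Since $K\le2e^{nb}$,
\[
\bE p\gep e^{-nI_P(X_1;Y)}\min\{1,Ke^{-nb}\}\doteq Ke^{-nJ(P)}\ge e^{-n\psi}.
\]
Jensen's inequality and (\ref{eq:h}) give
\[
\bE h(p)\ge h(\bE p)\gep KM_1e^{-nJ(P)}e^{-n|\psi-R_1|^+}.
\]

Substituting each bound in (\ref{eq:block}) and keeping the larger result proves (\ref{eq:conv}), because $\mu(P)=\min\{d,\psi\}$.

It remains to approximate a minimizer $P^*$ of (\ref{eq:EU}) by types. Choose $\epsilon_n\in[0,1]$ tending to zero such that $(1-\epsilon_n)Q_k\le Q_{k,n}$ for $k=1,2$. Assign $\lfloor(1-\epsilon_n)nP^*(x_1,x_2,y)\rfloor$ positions to each triple $(x_1,x_2,y)$. Fill the remaining $o(n)$ positions with inputs that complete the compositions $Q_{1,n},Q_{2,n}$, and with outputs that have positive probability under $q$. The resulting types converge to $P^*$ and vanish wherever $q$ does, so $\Delta$ and $\mu$ converge along them. By (\ref{eq:conv}),
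\[
\limsup_{n\to\infty}-\frac1n\log\Pe\le E_{U,1},
\]
which together with (\ref{eq:chain}) proves the claim.\hfill$\blacksquare$

\end{document}
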